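\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{tm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\one{{\mathbf 1}}
\allowdisplaybreaks

\begin{document}

\title[An almost sure phase transition]{An almost sure phase transition for space-time fractional stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the paths of
$$\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\a/2}u_t(x)+I^{1-\beta}_t[\lambda u_t(x)\dot W(t,x)]$$
in a bounded $C^{1,1}$ domain with zero Dirichlet condition. Here $\beta\in(0,1)$, $\a\in(0,2]$, $d<\min\{2,\beta^{-1}\}\a$, and $\dot W$ is space-time white noise. We prove that there is a finite critical noise level $\lambda_c$, the same for all nonzero initial functions. Below $\lambda_c$ the energy $\int_0^t\|u_s\|_{L^2}^2ds$ stays bounded almost surely, and above $\lambda_c$ it grows exponentially almost surely. The classical stochastic heat equation has no such transition. We show that $\lambda_c=0$ if and only if $\beta\le1/2$. The level $\lambda_c$ equals the explicit mean square threshold when $\beta$ is slightly larger than $1/2$, and it is strictly larger than that threshold when $\beta>3/4$. In the latter case the total energy is finite at $\lambda_c$ itself, and its tail exponent there is exactly $1/(2\beta)$.
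\end{abstract}

\maketitle

\section{Introduction}

Mijena and Nane \cite{MN} introduced a class of time fractional stochastic partial differential equations (SPDEs) as models of randomly forced heat flow in materials with memory, and constructed their random field solutions. The equations are built from the fractional integral and the Caputo derivative,
$$I^{1-\beta}_tf(t)=\frac1{\Gamma(1-\beta)}\int_0^t(t-s)^{-\beta}f(s)ds,\qquad\partial_t^\beta f=I_t^{1-\beta}f'.$$
A basic question about such a model is whether the noise eventually overcomes the dissipation. We answer it, path by path, for the linear equation
\begin{equation}\label{spde}
\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\a/2}u_t(x)+I^{1-\beta}_t[\lambda u_t(x)\dot W(t,x)],\quad t>0,\ x\in D,
\end{equation}
with $u_t=0$ outside $D$. Throughout, $D\subset\R^d$ is a bounded connected $C^{1,1}$ open set, $\nu,\lambda>0$, $\beta\in(0,1)$, $\a\in(0,2]$ and $d<\min\{2,\beta^{-1}\}\a$. The initial function $u_0$ is non-random, bounded, measurable and not a.e.\ zero.

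Let $p^D_s(x,y)$ be the Dirichlet heat kernel of $-\nu(-\Delta)^{\a/2}$, and let $f_t$ be the density of the inverse $\beta$-stable subordinator at time $t$. Put $G_t(x,y)=\int_0^\infty p_s^D(x,y)f_t(s)ds$. As in \cite{MN,FMN}, the solution of \eqref{spde} is the mild solution
$$u_t(x)=\int_DG_t(x,y)u_0(y)dy+\lambda\int_0^t\!\int_DG_{t-s}(x,y)u_s(y)W(dsdy).$$
Its \emph{energy} up to time $t\le\infty$ is the random variable
$$\cE_t=\int_0^t\!\int_Du_s(x)^2dxds.$$

Earlier work on the long time behavior concerns moments. For $D=\R^d$ see \cite{MN,FN,CGS}. In bounded domains, Foondun and Nualart \cite{FNu} found a transition for the second moment when $\beta=1$, and Foondun, Mijena and Nane \cite{FMN} studied large $\lambda$ when $\beta<1$. The closest result to ours is due to Foondun \cite{F}, for $d=1$, $\a=2$ and noise coefficients comparable to a linear function. He showed that the second moment grows exponentially for every $\lambda$ if $\beta\le1/2$. If $\beta>1/2$, it is bounded for small $\lambda$ and grows exponentially for large $\lambda$. Mijena, Nane and Negash \cite{MNN} extended this to other $\a$ and $d$.

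Moments need not describe the paths. For $\beta=1$, $\a=2$ and $u_0\ge0$ the solution is nonnegative \cite{Mu}. If $\mu$ and $\phi$ are the principal eigenvalue and eigenfunction, then $e^{\mu t}\int u_t\phi\,dx$ is a nonnegative martingale. So $\int u_t\phi\,dx$ decays exponentially almost surely, however large $\lambda$ is.

We show that memory changes this picture. For every $\beta<1$ there is a finite level $\lambda_c$ that separates finite total energy from almost sure exponential growth, with no intermediate phase (Theorem \ref{main}). The moment that detects $\lambda_c$ is the moment of order $1/\beta$ of $\cE_\infty^{1/2}$. Let $\lambda_2$ be the mean square threshold. Whenever $\lambda_c>\lambda_2$, the variable $\cE_\infty^{1/2}$ has tail exponent exactly $1/\beta$ at $\lambda_c$ (Theorem \ref{critical}). Finally, $\lambda_c>\lambda_2$ for $\beta>3/4$, whereas $\lambda_c=\lambda_2$ for $\beta$ close to $1/2$ (Theorem \ref{compare}).

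Here is a {\bf heuristic explanation} of the exponent. A burst of size one leaves a trace of size $T^{-\beta}$ throughout $[T,2T]$. Each unit of time gives the noise a new chance to amplify this trace. If amplification by a factor $x$ has probability $x^{-\kappa}$, then the best of $T$ chances produces a burst of size $T^{1/\kappa-\beta}$. The bursts therefore sustain themselves when $\kappa<1/\beta$.

Our results are analogous to those of Junk and Lacoin \cite{JL1,JL2} for directed polymers. We borrow from them the idea of iterating a single favorable event at stopping times to produce large values in logarithmic time. Their arguments rest on positive partition functions, and their strong disorder phase is one of decay. Here positivity is not available, and the main work is to exclude cancellations. The finite size criterion in Section 6 is modeled on \cite{DGLT}, and the grouping of diagrams in Section 7 follows \cite{CSZ}.

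The paper is organized as follows. Section 2 collects preliminary facts. Section 3 relates the moments of the energy to an amplification exponent $\kappa$. Section 4 shows that the trace of a burst is unlikely to be cancelled. The three theorems are stated and proved in Sections 5, 6 and 7. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means comparability up to such constants.

\section{Preliminaries}

Let $\mu>0$ and $\phi>0$ be the principal Dirichlet eigenvalue and eigenfunction of $\nu(-\Delta)^{\a/2}$, and let $p_s$ be the heat kernel on $\R^d$. We use the following known estimates: $\phi(x)\asymp\operatorname{dist}(x,D^c)^{\a/2}$, $p^D_s(x,y)\asymp e^{-\mu s}\phi(x)\phi(y)$ for $s\ge1$, and
\begin{equation}\label{heat}
cp_{cs}(x-y)\le\frac{p^D_s(x,y)}{(1\wedge s^{-1/2}\phi(x))(1\wedge s^{-1/2}\phi(y))}\le Cp_{Cs}(x-y)\quad\text{for }s\le1.
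\end{equation}
See \cite{CKS} for $\a<2$ and \cite{Z,S} for $\a=2$.

We also have $f_t(s)=t^{-\beta}M_\beta(st^{-\beta})$, where the Wright function
$$M_\beta(z)=\frac1{2\pi i}\int_{\rm Hankel}e^{\zeta-z\zeta^\beta}\zeta^{\beta-1}d\zeta$$
is strictly positive on $[0,\infty)$. Taking a contour on which $\operatorname{Re}\zeta^\beta\ge c$ gives $|M_\beta(z)|+|M_\beta'(z)|\le Ce^{-cz}$ for $z\ge0$, locally uniformly in $\beta$.

It is convenient to work with $\phi u$. Set
$$\tilde p_s(x,y)=\frac{\phi(x)}{\phi(y)}p^D_s(x,y),\qquad K_t(x,y)=\frac{\phi(x)}{\phi(y)}G_t(x,y).$$
Fix $r\in(2,4)$ so close to $2$ that $b:=\frac d\a(1-\frac1r)$ satisfies $b<1$ and $\beta b<1/r$. Let $\omega(t)=t^{-\beta b}\wedge t^{-\beta}$.

\begin{lem}\label{kernel}
For all $x,y\in D$ we have $\|\tilde p_s(\cdot,y)\|_{L^r}\le Cs^{-b}e^{-\mu s/2}$ and
\begin{align}
\|K_t(\cdot,y)\|_{L^r}+\|G_t(\cdot,y)\|_{L^r}&\le C\omega(t)&&(t>0),\label{Kup}\\
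K_t(x,y)&\ge ct^{-\beta}\phi(x)^2&&(t\ge1).\label{Klow}
\end{align}
The constants are locally uniform in $\beta$.
\end{lem}

\begin{proof}
Since $\phi(x)\le C\phi(y)+C|x-y|^{\a/2}$, for $s\le1$ we get from \eqref{heat} that
$$\tilde p_s(x,y)\le C(1+s^{-1/2}|x-y|^{\a/2})p_{Cs}(x-y)\le Cs^{-d/\a}.$$
Also $\int\tilde p_s(x,y)dx=e^{-\mu s}$, and $\tilde p_s(x,y)\asymp e^{-\mu s}\phi(x)^2$ for $s\ge1$. Interpolation gives the first bound, and $p^D_s$ satisfies it as well. Integrate against $f_t(s)ds$ to get \eqref{Kup}. Keep only $s\in[1,2]$ to get \eqref{Klow}.
\end{proof}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $|\cdot|_I$ for the norm of $L^2(I\times D)$, and $|\cdot|_T=|\cdot|_{[0,T]}$. Let $(\cF_t)$ be the filtration of the noise, and define
\begin{align*}
(K\circledast\Phi)_t(x)&=\int_0^t\!\int_DK_{t-s}(x,y)\Phi_s(y)W(dsdy),\\
\cK F(t,x)&=\int_0^t\!\int_DK_{t-s}(x,y)^2F(s,y)dyds.
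\end{align*}
A \emph{forcing} is a non-random function $g$ with $|g|_T<\infty$ for all $T<\infty$. An example is $K^{s,y}(t,x):=K_{t-s}(x,y)\one_{\{t>s\}}$. We study
\begin{equation}\label{U}
U=g+\lambda K\circledast U.
\end{equation}
Let $\mathcal B$ be the set of forcings with $|g|_{[j,j+1]}\le(1+j)^{-\beta}$ for all $j\ge0$. Then $U=\phi u$ solves \eqref{U} with a forcing that is a multiple of an element of $\mathcal B$ and has $|g|_1>0$.

By \eqref{Kup}, the norm of $\cK$ on $L^1(e^{-\theta t}dtdx)$ tends to zero as $\theta\to\infty$. Picard iteration and the Burkholder--Davis--Gundy (BDG) inequality therefore give a unique solution $U=U^g$, with
\begin{equation}\label{apriori}
\E U^2=\sum_{n\ge0}\lambda^{2n}\cK^n(g^2),\qquad\int_0^T\!\!\int_D\|U_t(x)\|_4^2\,dxdt\le Ce^{CT}|g|_T^2.
\end{equation}
The Picard series is the Wiener chaos expansion of $U$, and its $n$th term is proportional to $\lambda^n$. In particular $U$ is continuous in $\lambda$ in $L^2(\Omega\times[0,T]\times D)$, uniformly over $|g|_T\le1$.

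Equation \eqref{U} has a Markov property. Indeed, $U_{t+\cdot}$ solves it with the shifted noise and the $\cF_t$-measurable forcing
$$g^t_v(x)=g_{t+v}(x)+\lambda\int_0^t\!\int_DK_{t+v-s}(x,y)U_s(y)W(dsdy).$$
The same is then true at integer valued stopping times. We put
$$X_j=|g^j|_1,\qquad X_n^*=\max_{0\le j\le n}X_j,\qquad Y_j=|U|_{[j,j+1]},\qquad Z_T=|U|_T,$$
and $\tau_x=\inf\{j\ge0:X_j\ge x\}$. Constants in estimates for \eqref{U} do not depend on $g$ or $T$ unless we say so.

Nelson's theorem \cite[Chapter 5]{J} says that the positive operator which multiplies the $n$th chaos by $\varrho^n$, $0<\varrho\le1$, is a contraction from $L^p$ to $L^q$ when $\varrho^2(q-1)\le p-1$. It maps the solution at level $\lambda'$ to the solution at level $\varrho\lambda'$. Hence, for $\lambda\le\lambda'$ and $1<p\le q$,
\begin{equation}\label{hyper}
\|Z_T(\lambda)\|_q\le\|Z_T(\lambda')\|_p\quad\text{if }\lambda^2(q-1)\le\lambda'^2(p-1).
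\end{equation}

\begin{lem}\label{stop}
For predictable $\Phi$, $T\le3$ and $x,z>0$,
\begin{equation}\label{stopineq}
\P\big(|\Phi|_T\le x,\ \|K\circledast\Phi\|_{L^r([0,T]\times D)}\ge z\big)\le C(x/z)^2.
\end{equation}
Moreover,
\begin{gather}
\E[Y_j^2\mid\cF_j]\le CX_j^2,\qquad\P(Y_j<\eps X_j\mid\cF_j)\le C\eps^2,\label{XY}\\
\P(Z_\infty\ge cx)\ge\tfrac12\P(\tau_x<\infty).\label{XZ}
\end{gather}
\end{lem}

\begin{proof}
Stop $\Phi$ when $|\Phi|_t$ exceeds $x$. For the stopped field, the BDG and Minkowski inequalities give $\E\|K\circledast\Phi\|_{L^r}^r\le C\E\|\cK(\Phi^2)\|_{L^{r/2}}^{r/2}\le Cx^r$, because $\beta br<1$. This implies \eqref{stopineq}. The first bound in \eqref{XY} follows from \eqref{apriori}. If $Y_0<\eps X_0$ and $\eps\le1/2$, then $|\lambda K\circledast U|_1\ge X_0/2$, so the second follows from \eqref{stopineq}. Apply it at $\tau_x$ to get \eqref{XZ}.
\end{proof}

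\begin{lem}\label{PZ}
Let $\xi$ be a centered random element of a separable Hilbert space, and let $m$ be a fixed element.

\noindent(i). If $\E|\xi|^2\ge v^2>0$ and $\E|\xi|^4\le V^4$, then $\P(|m+\xi|\ge v/2)\ge c(v/V)^4$.

\noindent(ii). If $\xi$ is Gaussian and $\E|m+\xi|^2\ge1$, then $\P(|m+\xi|\le\eps)\le C\eps$.
\end{lem}

\begin{proof}
Part (i) is the Paley--Zygmund inequality, since $\E|m+\xi|^2\ge|m|^2+v^2$ and $\E|m+\xi|^4\le8(|m|^4+V^4)$. For (ii), diagonalize the covariance to get $\E e^{-\theta|m+\xi|^2}\le(1+2\theta\E|m+\xi|^2)^{-1/2}$, and take $\theta=\eps^{-2}$.
\end{proof}

For $U=\phi u$ we have $Z_t^2\le C\cE_t$. The next lemma is a converse.

\begin{lem}\label{unweight}
Let $\beta>1/2$, $0<p<2$ and $U=\phi u$. If $\E Z_\infty^p<\infty$, then $\E\cE_\infty^{p/2}<\infty$.
\end{lem}

\begin{proof}
The function $m(y)=\int_0^\infty\|G_t(\cdot,y)\|_{L^2}^2dt$ is bounded. By \eqref{heat} and dominated convergence it tends to zero as $\phi(y)\to0$. Hence $\lambda^2m\le\frac12+C\phi^2$. For a bounded stopping time $\tau$, the Walsh isometry gives
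$$\E\cE_\tau\le C+\lambda^2\E\int_0^\tau\!\!\int_Dm\,u^2\le C+\tfrac12\E\cE_\tau+C\E Z_\tau^2,$$
with $C$ depending on $u_0$. Thus $\E\cE_\tau\le C\E(1+Z_\tau^2)$. Lenglart's domination inequality \cite[Proposition IV.4.7]{RY} turns this into $\E\cE_\infty^{p/2}\le C\E(1+Z_\infty^2)^{p/2}$.
\end{proof}

Let $\cM_L$ be the symmetric operator on $L^2(D)$ with kernel $\int_0^LG_t(x,y)^2dt$. Define
\begin{equation}\label{l2}
\lambda_2=\lim_{L\to\infty}\|\cM_L\|^{-1/2},\qquad A_T(p)=\sup_{g\in\mathcal B}\|Z_T\|_p.
\end{equation}
By Lemma \ref{kernel} and Schur's test, $\lambda_2=0$ if $\beta\le1/2$, and $\lambda_2^2\asymp2\beta-1$ if $\beta>1/2$.

\begin{lem}\label{second}
If $\lambda<\lambda_2$, then $\E\cE_\infty<\infty$. If $\lambda>\lambda_2$, then $A_T(2)\ge ce^{\gamma T}$ for some $\gamma>0$ and all $T\ge1$.
\end{lem}

\begin{proof}
In the first case $\E\cE_\infty=\sum_n\lambda^{2n}\langle1,\cM_\infty^nF\rangle<\infty$, where $F(x)=\int_0^\infty(\E u_t(x))^2dt$ is bounded. In the second case choose $L$ and a bounded $f\ge0$ with compact support in $D$ such that $\|f\|_{L^2}=1$ and $\theta:=\lambda^2\langle f,\cM_Lf\rangle>1$. Take $g=\phi\sqrt f\,\one_{[0,1]}$. For even $n$, \eqref{apriori} and the spectral theorem give
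$$\E Z_{1+nL}^2\ge\lambda^{2n}\langle\phi^2,\cM_L^nf\rangle\ge c\lambda^{2n}\langle f,\cM_L^nf\rangle\ge c\theta^n.\qedhere$$
\end{proof}

\section{Estimates on the moments of the energy}

We first show that every forcing with $X_0=1$ does nearly as well as the best forcing in $\mathcal B$, whatever its sign and its values after time one. Let $H_T=\sum_{0\le j<T}(1+j)^{-2\beta}$. Note that $H_T\le T$, and that $H_T$ is bounded when $\beta>1/2$.

\begin{prop}\label{harnack}
Let $1<p\le2$. There is $C_1\ge1$ such that, for all integers $T\ge3$ and all forcings with $X_0=1$,
$$\|Z_T\wedge e^{C_1T}\|_p\ge cH_T^{-C}A_T(p).$$
The constants are locally uniform in $\lambda>0$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $R^{s,y}$ be the solution with forcing $K^{s,y}$. It depends only on the noise after time $s$. For $F\ge0$ on $[0,T]\times D$ put
$$\cN(F)=\Big(\int F\Big)^{1/2}+\Big\|\Big(\int F(s,y)|R^{s,y}|_T^2\,dsdy\Big)^{1/2}\Big\|_p.$$
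This functional is increasing, subadditive and homogeneous of degree $1/2$. In each term of the chaos expansion, perform the integration over the earliest time last. This gives the backward It\^o integral
$$U^g=g+\lambda\int g(s,y)R^{s,y}\,\overleftarrow W(dsdy).$$
The formula also holds when $g$ takes values in a separable Hilbert space $\mathcal V$. The two-sided BDG inequality in Hilbert space, together with Jensen's inequality $|g|_T\le\|Z_T\|_p$, yields
\begin{equation}\label{lattice}
\big\||U^g|_T\big\|_p\asymp\cN(\|g\|_{\mathcal V}^2),
\end{equation}
with constants depending only on $p$ and $\lambda$.

Take $\mathcal V=L^2(F\,dsdy)$ and $g=(K^{s,y})_{s,y}$. Then $\|g\|^2_{\mathcal V}=\cK F$ and $U^g=(R^{s,y})_{s,y}$. Therefore
\begin{equation}\label{smooth}
\cN(F)\le\Big(\int F\Big)^{1/2}+C_0\cN(\cK F).
\end{equation}

\emph{Step 2.} Let $F_*(t,x)=(1+t)^{-2\beta}\phi(x)^4\one_{\{t>2\}}$. We claim that
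\begin{equation}\label{bench}
A_T(p)\le CH_T^C\cN(F_*).
\end{equation}
Define
$$[F]=\max_{j<T}\,(1+j)^{2\beta}\int_j^{j+1}\!\!\int_De^{\theta(2-t)_+}F\,dxdt.$$
We fix $\theta$, independently of $T$, so large that $[\one_{\{t\le2\}}\cK F]\le(4C_0)^{-2}[F]$. By \eqref{lattice}, $A_T(p)$ is comparable to the finite number $A'=\sup_{[F]\le1}\cN(F)$.

Suppose $[F]\le1$. By Minkowski's inequality and \eqref{Kup},
$$\|\cK F\|_{L^{r/2}([j,j+1]\times D)}\le C\sum_{i\le j}(1+i)^{-2\beta}(1+j-i)^{-2\beta}\le CH_T(1+j)^{-2\beta}.$$
For $L\ge1$ let $F'$ be the restriction of $\one_{\{t>2\}}\cK F$ to the set where $\phi<1/L$ or $\cK F>L(1+t)^{-2\beta}$. This set meets each $[j,j+1]\times D$ in measure at most $CH_T/L$. H\"older's inequality gives $[F']\le CH_T(H_T/L)^{1-2/r}$, which is at most $(4C_0)^{-2}$ for a suitable $L=CH_T^C$. Since
$$\cK F\le\one_{\{t\le2\}}\cK F+F'+L^5F_*,$$
we get from \eqref{smooth} that $A'\le H_T^{1/2}+\frac12A'+C_0L^{5/2}\cN(F_*)$. As $\cN(F_*)\ge c$, this proves \eqref{bench}.

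\emph{Step 3.} Let $X_0=1$, and let $\mathcal G$ be generated by the noise after time $1$. For $s<1$ let $\hat R^{s,y}$ be the solution with forcing $\one_{\{t>1\}}K^{s,y}$. Let $m$ be the solution with forcing $\one_{\{t>1\}}g$. Both are $\mathcal G$-measurable. By linearity, on $(1,T]$,
$$U=m+\xi,\qquad\xi=\lambda\int_0^1\!\!\int_DU_s(y)\hat R^{s,y}W(dsdy).$$
Given $\mathcal G$, the vector $\xi$ is centered, $\E[|\xi|_T^2\mid\mathcal G]\ge v^2$ and $\E[|\xi|_T^4\mid\mathcal G]\le V^4$, where
$$v^2=\lambda^2\int_0^1\!\!\int_Dg_s(y)^2|\hat R^{s,y}|_T^2dyds,\qquad V^2=C\int_0^1\!\!\int_D\|U_s(y)\|_4^2|\hat R^{s,y}|_T^2dyds.$$

For $F$ supported in $[0,1]\times D$, \eqref{lattice} shows that the $L^p(\Omega)$ norm of $(\int F|\hat R^{s,y}|_T^2)^{1/2}$ is comparable to $\cN(\one_{\{t>1\}}\cK F)$. For such $F$, Lemma \ref{kernel} gives $\cK F\ge cF_*\int F$ and $[\cK F]\le C\int F$. Using also \eqref{apriori} and \eqref{bench}, we obtain
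$$\|v\|_p\ge c\,\cN(F_*)\ge c,\qquad\|V\|_p\le CA_T(p)\le CH_T^C\|v\|_p,\qquad\|v\|_4\le Ce^{CT}.$$

Now $\E[v^p;V>Lv]\le L^{-p}\E V^p$ and $\E[v^p;v>x]\le x^{p-4}\E v^4$. So for suitable $L=CH_T^C$ and $C_1$, the event $\{V\le Lv,\ v\le e^{C_1T}\}$ carries at least half of $\E v^p$. On this event Lemma \ref{PZ}(i) gives $\P(Z_T\ge v/2\mid\mathcal G)\ge cL^{-4}$. Hence $\E(Z_T\wedge e^{C_1T})^p\ge cL^{-4}\E v^p$, and \eqref{bench} completes the proof.
\end{proof}

Together with Lemma \ref{second}, this shows that $\E\cE_t$ grows exponentially for every $u_0$ when $\lambda>\lambda_2$. Thus $\lambda_2$ is the mean square threshold.

\begin{defin}
A number $p>0$ is \emph{admissible} if there is an integer $m\ge1$ such that
$$\P(X^*_{mn}\ge2^nX_0)\ge2^{-np}/m\quad\text{for all forcings and all }n\ge1.$$
The \emph{amplification exponent} $\kappa=\kappa(\lambda)\in[0,\infty]$ is the infimum of the admissible numbers.
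\end{defin}

By \eqref{XZ}, if $X_0=1$ and $p>\kappa$, then
\begin{equation}\label{taillow}
\P(Z_\infty\ge x)\ge cx^{-p}\qquad(x\ge1).
\end{equation}
In particular, if $\|Z_\infty\|_q<\infty$ for one forcing with $X_0>0$, then $q\le\kappa$.

\begin{lem}\label{iterate}
Let $m\ge1$. Suppose that for each forcing with $X_0=1$ there is $k\in\{1,\dots,m\}$ with $\P(X_m^*\ge2^k)\ge2^{-kp}$. Then $p$ is admissible, with a constant depending only on $m$ and $p$.
\end{lem}

\begin{proof}
Put $\zeta(n)=\inf_g\P(X^*_{mn}\ge2^nX_0)$ for $n\ge1$, and $\zeta(n)=1$ for $n\le0$. The Markov property at $\tau_{2^k}$ gives $\zeta(n)\ge\min_{1\le k\le m}2^{-kp}\zeta(n-k)$. By induction $\zeta(n)\ge2^{-(n+m)p}$ for $n>-m$.
\end{proof}

\begin{lem}\label{count}
Let $\kappa<s\le2$ and $0<q<s$. For all forcings, all $x>0$ and all $T,R\le\infty$,
\begin{equation}\label{counting}
\E\sum_{j<\tau_x}Y_j^s\le Cx^s,\qquad\E\Big[\Big(\sum_{j<T}Y_j^s\Big)^{q/s}\wedge R^q\Big]\le C\E(X_T^*\wedge R)^q.
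\end{equation}
\end{lem}

\begin{proof}
Take an admissible $p<s$. By the Markov property,
$$\P(j<\tau_x,\ X_j\ge2^{-n}x)\le m2^{np}\,\P(j<\tau_x\le j+mn).$$
The sum of the right side over $j$ is at most $m^2n2^{np}$. Summing over the dyadic levels gives $\E\sum_{j<\tau_x}X_j^s\le Cx^s$. The first bound now follows from \eqref{XY}.

Apply that bound between the times $\tau_{2^{-k}x}$ and $\tau_{2^{1-k}x}$, and sum over $k\ge1$:
$$\E\sum_{j<\tau_x\wedge T}Y_j^s\le C\sum_{k\ge1}(2^{-k}x)^s\,\P(X_T^*\ge2^{-k}x)\le C\E(X_T^*\wedge x)^s.$$
Hence $\P(\sum_{j<T}Y_j^s>x^s)\le Cx^{-s}\E(X_T^*\wedge x)^s$. Multiply by $qx^{q-1}$ and integrate over $(0,R)$.
\end{proof}

\begin{prop}\label{gap}
Let $\lambda>\lambda_2$.

\noindent(i). We have $\kappa<2$.

\noindent(ii). If $\beta>1/2$ and $1<p<p'<\kappa$, then $A_\infty(p)\le C$. For fixed $p$ and $p'$, the bound is uniform over those $\lambda$ in a compact subset of $(\lambda_2,\infty)$ for which $\kappa(\lambda)>p'$.
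\end{prop}

\begin{proof}
Let $T\ge3$, $R=e^{C_1T}$ and $m=\lceil2C_1T\rceil$, so that $m\ge T$ and $2^m\ge R$. If the hypothesis of Lemma \ref{iterate} fails for $m$ and an exponent $p'\le2$, then some forcing with $X_0=1$ satisfies
\begin{equation}\label{bad}
\P(X_T^*\ge x)\le4x^{-p'}\qquad(1\le x\le R).
\end{equation}

(i). Take $p'=2-\eps$, where $\eps=(\gamma/C_1)\wedge\frac12$ and $\gamma$ is from Lemma \ref{second}. For a forcing as in \eqref{bad}, Proposition \ref{harnack} and \eqref{XY} give
$$cT^{-C}e^{2\gamma T}\le\E(Z_T\wedge R)^2\le CT\,\E(X_T^*\wedge R)^2\le CTR^\eps\le CTe^{\gamma T}.$$
This is false for large $T$, so $2-\eps$ is admissible. Since $A_T(2)$ increases with $\lambda$, all the constants are locally uniform in $\lambda>\lambda_2$. The same is therefore true in \eqref{counting} with $s=2$.

(ii). Since $p'$ is not admissible, a forcing as in \eqref{bad} exists for every $T$. By Proposition \ref{harnack} and \eqref{counting} with $s=2$,
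$$cA_T(p)^p\le\E(Z_T\wedge R)^p\le C\E(X_T^*\wedge R)^p\le C.\qedhere$$
\end{proof}

\section{Estimates on the memory of the solution}

Later noise could cancel the trace of a burst in any one direction. We show that it is unlikely to do so in many disjoint cubes at once, unless the energy becomes large. The first step is to check that the solution is spread out.

\begin{lem}\label{spread}
If $X_0=1$, $B\ge1$ and $\eps>0$, then
$$\P\Big(Z_3\le B,\ \int_0^3\!\!\int_D(U^2\wedge1)\le\eps\Big)\le CB^C\eps^c.$$
\end{lem}

\begin{proof}
We work on $[0,3]\times D$ and assume $\eps\le1$. Put $\vartheta=\frac12-\frac1r$, $L=\eps^{-\vartheta/2}$ and $B'=B\eps^{-\vartheta^2/4}$. By \eqref{stopineq} we may add the condition $\|U-g\|_{L^r}\le B'$ to the event, at a cost $C\eps^c$.

On the resulting event $|g|_3\le CB'$, so the non-random set $\Lambda=\{|g|>L\}$ has measure at most $C(B'/L)^2$. The set $\{|U|>1\}$ has measure at most $\eps$. H\"older's inequality gives
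$$|(U-g)\one_\Lambda|_3\le CB'(B'/L)^{2\vartheta},\qquad|U\one_{\Lambda^c}|_3\le\eps^{1/2}+C(L+B')\eps^\vartheta.$$
Thus $\Phi=U-g\one_\Lambda$ satisfies $|\Phi|_3\le\eta:=CB^2\eps^{\vartheta^2/2}$. We may assume $\eta\le1$. By \eqref{stopineq}, outside an event of probability $C\eta$ we then have $|\Phi-\lambda K\circledast\Phi|_3\le C\sqrt\eta$. On the other hand,
$$\Phi-\lambda K\circledast\Phi=g\one_{\Lambda^c}+\lambda K\circledast(g\one_\Lambda)$$
is Gaussian. Its mean square norm is at least $c$, by \eqref{Klow} and $|g|_1=1$. Lemma \ref{PZ}(ii) finishes the proof.
\end{proof}

For small $\ell>0$ let $Q_i$ be the cubes of the grid $\ell\mathbb Z^d$ that lie in $D$ at distance at least $\ell$ from $D^c$. They cover $D$ except for a set of measure at most $C\ell$.

\begin{lem}\label{test}
There is $\ell_0>0$ such that for $\ell\le\ell_0$ there are functions $\chi_i$ with $\sum_i|\chi_i|\le2\ell^{-\a}$ for which $\psi_i(t,y)=\int_DK_t(x,y)\chi_i(x)dx$ satisfies
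$$\sum_i|\psi_i(t,y)|\le Ct^{-\beta}\quad(t>0,\ y\in D),\qquad\psi_i(t,y)\ge ct^{-\beta}\quad(t\ge1,\ y\in Q_i).$$
\end{lem}

\begin{proof}
The operators $P_sf(y)=\int\tilde p_s(x,y)f(x)dx$ form a sub-Markov semigroup. Let $\eta=\ell^\a$ and $\chi_i=\eta^{-1}(\one_{Q_i}-P_\eta\one_{Q_i})$. With $f_t(s)=0$ for $s<0$,
$$\psi_i(t,y)=\int_0^\infty\frac{f_t(s)-f_t(s-\eta)}\eta\,P_s\one_{Q_i}(y)ds.$$
The total variation of $f_t$ is $Ct^{-\beta}$, which gives the upper bound.

If $y\in Q_i$ and $s\le\eta$, then $P_s\one_{Q_i}(y)\ge c$ by \eqref{heat}. So for $t\ge1$ the integral over $(0,\eta)$ is at least $ct^{-\beta}$. Since $|f_t'|\le Ct^{-2\beta}$ on $(0,\infty)$, Lemma \ref{kernel} bounds the absolute value of the rest by $Ct^{-2\beta}\ell^{d(1-1/r)}$. Take $\ell_0$ small.
\end{proof}

\begin{prop}\label{memory}
If $X_0=1$, $T\ge4$ is an integer, $B\ge1$ and $\eps>0$, then
\begin{align}
\P\Big(Z_{2T}\le B,\ \sum_{T\le j<2T}Y_j\le\eps T^{1-\beta}\Big)&\le CB^C\eps^c,\label{mem1}\\
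\P(Z_{2T}\le B,\ X_{2T}\le\eps)&\le C(BT)^C\eps^c.\label{mem2}
\end{align}
\end{prop}

\begin{proof}
For \eqref{mem1} let $I=[T,2T]$ and $S=1$. For \eqref{mem2} let $I=[2T,2T+1]$ and $S=T$. Put $\ell=(S\eps)^{1/\a}$. We may assume $\ell\le\ell_0\wedge1$. Consider the martingales
$$\Xi_i(t)=\E\Big[\frac{T^\beta}{|I|}\int_I\int_DU\chi_i\,\Big|\,\cF_t\Big]=\Xi_i(0)+\lambda\int_0^t\!\int_DU_s(y)\Psi_i(s,y)W(dsdy),$$
where $\Psi_i(s,y)=T^\beta|I|^{-1}\int_{I\cap(s,\infty)}\psi_i(t-s,y)dt$. By Lemma \ref{test}, $\sum_i|\Psi_i|\le CS$, and $\Psi_i\ge c$ on $[0,3]\times Q_i$. On the event to be estimated, $\sum_i|\Xi_i(2T)|\le C\ell^{-\a}S\eps=C$.

Let $\eta=\ell^{d/2}$. Let $\varphi(x)=x^2/(2\eta)$ for $|x|\le\eta$, and $\varphi(x)=|x|-\eta/2$ otherwise. By the It\^o--Tanaka formula,
$$F_t:=\sum_i\varphi(\Xi_i(t))=F_0+N_t+J_t,\qquad J_t=\frac1{2\eta}\sum_i\int_0^t\one_{\{|\Xi_i|\le\eta\}}d\langle\Xi_i\rangle.$$
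Here $N$ is a martingale, and $\langle N\rangle_t\le CS^2Z_t^2$ because $|\varphi'|\le1$. We may therefore add the condition $\sup_{t\le2T}|N_t|\le\ell^{-1/4}$ to our event, at a cost $CS^2B^2\ell^{1/2}$.

Since $F_{2T}\le C$, it follows that $F_0+J_{2T}\le C\ell^{-1/4}$, and hence that $\sup_{t\le2T}F_t\le C\ell^{-1/4}$. So at each time the cubes with $|\Xi_i|>\eta$ have total measure at most $C\ell^{-1/4}\ell^d/\eta=C\ell^{-1/4}\eta$. The other cubes contribute to $J$. Therefore
$$\int_0^3\!\!\int_D(U^2\wedge1)\le C\eta J_3+C\ell^{-1/4}\eta+C\ell\le C\ell^{1/4}.$$
Now apply Lemma \ref{spread}.
\end{proof}

\section{Existence and sharpness of the phase transition}

The following theorem is our main result.

\begin{tm}\label{main}
There is $\lambda_c\in[0,\infty)$, depending only on $D,\a,\beta,\nu$, such that the following statements hold for every initial function $u_0$.

\noindent(i). If $\lambda<\lambda_c$, then $\E\big[\cE_\infty^{1/(2\beta)}\big]<\infty$. In particular $\cE_\infty<\infty$ almost surely.

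\noindent(ii). If $\lambda>\lambda_c$, then there is $\gamma>0$, not depending on $u_0$, such that
$$\liminf_{t\to\infty}\frac1t\log\cE_t\ge\gamma\quad\text{almost surely.}$$
If $\beta\le1/2$, then $\lambda_c=0$. If $\beta>1/2$, then
$$0<\lambda_2\le\lambda_c\le\lambda_2\sqrt{\beta/(1-\beta)}.$$
\end{tm}

\begin{rk}
Since $\E\cE_t\le Ce^{Ct}$, the Borel--Cantelli lemma shows that the growth in (ii) is also at most exponential.
\end{rk}

The growth comes from the next proposition, which makes the heuristic of the introduction precise.

\begin{prop}\label{growth}
If $\kappa<\min\{2,\beta^{-1}\}$, then there is $\gamma>0$ such that $\liminf_{t\to\infty}t^{-1}\log Z_t\ge\gamma$ almost surely, for every forcing with $X_0>0$.
\end{prop}

\begin{proof}
Fix $p$ with $\kappa\vee1<p<\min\{2,\beta^{-1}\}$, and let $X_0=1$. By Lemma \ref{count}, $\sum_{j<\tau_2}Y_j^p\le B^p$ outside an event of probability $CB^{-p}$. If this bound holds and $\tau_2>2T$, then
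$$Z_{2T}\le B,\qquad\sum_{T\le j<2T}Y_j\le BT^{1-1/p}=(BT^{\beta-1/p})\,T^{1-\beta}.$$
Note that $\beta<1/p$. Use \eqref{mem1} with $B$ a small power of $T$, and \eqref{mem2} with $B$ a small power of $1/\eps$. We get
$$\P(\tau_2>2T)\le CT^{-c},\qquad\P(\tau_2>2T,\ X_{2T}\le\eps)\le CT^C\eps^c\quad(\eps\le1).$$

Let $\sigma=\tau_2\wedge2T$ and $\Delta=\log(X_\sigma\wedge2)$. Then $\Delta=\log2$ with probability at least $1-CT^{-c}$, and
$$\E\Delta_-\le C\int_0^\infty\min\{T^{-c},T^Ce^{-cx}\}dx\le CT^{-c}\log T.$$
So we can fix $T$ such that $\E\Delta\ge1/2$ and $\E\Delta^2\le C$ for all forcings with $X_0=1$.

Restart at $\sigma$ with the forcing $g^\sigma/X_\sigma$, and repeat. This produces stopping times $\sigma_n\le2Tn$. The strong law for martingale differences with bounded variances gives $\liminf n^{-1}\log X_{\sigma_n}\ge1/2$ almost surely. By \eqref{XY} and the Borel--Cantelli lemma, $Z_{2Tn+1}\ge Y_{\sigma_n}\ge X_{\sigma_n}/n$ for all large $n$. The claim follows with $\gamma=1/(4T)$.
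\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{main}}]
If $\beta\le1/2$, then $\lambda_2=0$. Propositions \ref{gap}(i) and \ref{growth} then give (ii) for all $\lambda>0$.

Let $\beta>1/2$, and define
$$\lambda_c=\inf\{\lambda>\lambda_2:\kappa(\lambda)<1/\beta\}.$$
Suppose $\lambda_2<\lambda<\lambda'$ and $\kappa(\lambda')>1$. Apply Proposition \ref{gap}(ii) at $\lambda'$, then \eqref{hyper}, and then \eqref{taillow} at $\lambda$. This gives
\begin{equation}\label{mono}
\lambda^2(\kappa(\lambda)-1)\ge\lambda'^2(\kappa(\lambda')-1).
\end{equation}
Since $\kappa(\lambda)<2$, letting $\lambda\downarrow\lambda_2$ shows that $\kappa(\lambda')\le1+(\lambda_2/\lambda')^2$ for every $\lambda'>\lambda_2$. This proves the upper bound on $\lambda_c$. It also follows from \eqref{mono} that
\begin{equation}\label{sides}
\kappa>1/\beta\ \text{ on }(\lambda_2,\lambda_c),\qquad\kappa<1/\beta\ \text{ on }(\lambda_c,\infty).
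\end{equation}
Proposition \ref{growth} now gives (ii). By Proposition \ref{gap}(ii), and by \eqref{hyper} at the left endpoint,
\begin{equation}\label{sub}
A_\infty(1/\beta)<\infty\quad\text{for }\lambda_2\le\lambda<\lambda_c.
\end{equation}
Lemma \ref{unweight} gives (i) for these $\lambda$, and Lemma \ref{second} gives it for $\lambda<\lambda_2$.
\end{proof}

\section{The energy at the critical level}

\begin{tm}\label{critical}
Suppose $\lambda_c>\lambda_2$. For every $\lambda\in(\lambda_2,\lambda_c]$ and every $u_0$,
$$\P(\cE_\infty>x)=x^{-\kappa(\lambda)/2+o(1)}\quad\text{as }x\to\infty.$$
On this interval $\kappa$ is strictly decreasing and smaller than $2$, and $\kappa(\lambda_c)=1/\beta$. In particular $\cE_\infty<\infty$ almost surely at $\lambda=\lambda_c$.
\end{tm}

We need a finite size criterion. Let $\mathcal B_0$ be the set of forcings that are supported in $[0,1]\times D$ and have $X_0\le1$.

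\begin{prop}\label{finite}
Let $\beta>1/2$, $\lambda\ge\lambda_2$ and $1/\beta<q<2$. Put $\Sigma(N)=\sup_{g\in\mathcal B_0}\sum_{j<N}\E Y_j^q$. If $\Sigma(N)=o(N^{\beta q-1})$ as $N\to\infty$, then $\lambda<\lambda_c$.
\end{prop}

\begin{proof}
Let $a_T=\sup_{g\in\mathcal B_0}\E Z_T^q$, which is finite. By \eqref{lattice}, the subadditivity of $x^{q/2}$ and invariance under time shifts, every forcing satisfies
$$\E Z_T^q\le C\sum_j\cN(g^2\one_{[j,j+1]})^q\le Ca_T\sum_j|g|_{[j,j+1]}^q.$$
Let $g\in\mathcal B_0$ and $n\ge1$. The BDG inequality and \eqref{Kup} give
$$\sum_{j\ge0}\E|g^n|_{[j,j+1]}^q\le C\sum_{j\ge0}\sum_{i<n}(n+j-i)^{-\beta q}\,\E Y_i^q\le C\sum_{i<n}(n-i)^{1-\beta q}\,\E Y_i^q.$$
Now use $Z_T^q\le Z_n^q+|U|_{[n,n+T]}^q$ and the Markov property, and average over $1\le n\le N$. We obtain
$$a_T\le\Sigma(N)+C_2N^{1-\beta q}\Sigma(N)\,a_T,$$
where $C_2$ is locally uniform in $\lambda$.

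Fix $N$ with $C_2N^{1-\beta q}\Sigma(N)<1/2$. Since $\Sigma(N)$ is continuous in $\lambda$, this inequality persists at some $\lambda'>\lambda$. At that level $\sup_Ta_T<\infty$, so $\kappa(\lambda')\ge q>1/\beta$ by \eqref{taillow}. Thus $\lambda'\le\lambda_c$ by \eqref{sides}.
\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{critical}}]
The hypothesis forces $\beta>1/2$. Let $1<p<1/\beta$. By \eqref{sides} and Proposition \ref{gap}(ii), $A_T(p)$ is bounded uniformly in $T$ as $\lambda\uparrow\lambda_c$. By continuity in $\lambda$, the same bound holds at $\lambda_c$. Hence $\kappa(\lambda_c)\ge1/\beta$.

Suppose $\kappa(\lambda_c)>1/\beta$. Choose $1/\beta<q<\kappa(\lambda_c)<s<2$ with $1-q/s<\beta q-1$. At $\lambda=\lambda_c$ and for $g\in\mathcal B_0$, H\"older's inequality, \eqref{counting} and \eqref{XZ} give
$$\sum_{j<N}\E Y_j^q\le N^{1-q/s}\,\E\Big(\sum_jY_j^s\Big)^{q/s}\le CN^{1-q/s}A_\infty(q)^q.$$
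The last factor is finite by Proposition \ref{gap}(ii). Proposition \ref{finite} then gives $\lambda_c<\lambda_c$, which is absurd. So $\kappa(\lambda_c)=1/\beta$.

Strict monotonicity follows from \eqref{mono}, and $\kappa<2$ is Proposition \ref{gap}(i). The lower bound on the tail is \eqref{taillow}. The upper bound follows from Proposition \ref{gap}(ii), Lemma \ref{unweight} and Markov's inequality.
\end{proof}

\section{Comparison with the mean square threshold}

Whether second moments locate the transition depends on the order of the time derivative.

\begin{tm}\label{compare}
(i). If $\beta>3/4$, then $\lambda_c>\lambda_2$.

\noindent(ii). There is $\beta_0>1/2$, depending only on $D,\a,\nu$, such that $\lambda_c=\lambda_2$ for all $\beta\le\beta_0$.
\end{tm}

\begin{rk}
In case (i) there is an interval of noise levels on which $\E\cE_t$ grows exponentially while $\cE_\infty$ is almost surely finite. The condition $\beta>3/4$ says that the exponent $2\beta-1$ of the renewal process below exceeds $1/2$. The corresponding condition for polymers appears in \cite{JL2}, with a different proof.
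\end{rk}

\begin{rk}
We do not know whether $\lambda_c=\lambda_2$ when $\beta_0<\beta\le3/4$. Nor do we determine the behavior of the paths at $\lambda=\lambda_c$ when $\lambda_c=\lambda_2>0$.
\end{rk}

For the rest of the paper $\beta>1/2$, $\lambda=\lambda_2$ and $\eps=2\beta-1$.

\begin{lem}\label{eigen}
There is a function $h$ with $c\le h\le1$ such that
$$\lambda^2\int_0^\infty\!\!\int_DK_t(x,y)^2h(x)dxdt=h(y)\qquad(y\in D).$$
The constant $c$ stays bounded away from zero as $\beta\downarrow1/2$.
\end{lem}

\begin{proof}
Recall that $\lambda^2\asymp\eps$. By Lemma \ref{kernel}, the kernel $k(x,y)=\lambda^2\int_0^\infty K_t(x,y)^2dt$ satisfies $\|k(\cdot,y)\|_{L^{r/2}}\le C$ and $k(x,y)\ge c\phi(x)^4$. These constants are uniform as $\beta\downarrow1/2$.

Let $s$ be the exponent conjugate to $r/2$. The operator $f\mapsto\int k(x,\cdot)f(x)dx$ maps $L^s$ into $L^\infty$, and it is compact on $L^s$ because it is a Hille--Tamarkin operator. By Jentzsch's theorem on compact operators with strictly positive kernels \cite[Theorem V.6.6]{Sch}, it has a positive eigenfunction $h$. Then $\phi^2h$ is a positive eigenfunction of $\lambda^2\cM_\infty$ with the same eigenvalue. By Schur's test that eigenvalue is $\lambda^2\|\cM_\infty\|=1$.

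Normalize so that $\sup h=1$. Then $\int h\ge\int h^s\ge c$. Hence $\int\phi^4h\ge c$, and so $h\ge c$.
\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{compare}(i)}]
Let $\mathcal H=L^2(\R_+\times D,h(x)dtdx)$. For $g\in\mathcal H$ consider the $\mathcal H$-valued martingale
$$\hat U^t=g+\lambda\int_0^t\!\int_DU_s(y)K^{s,y}W(dsdy).$$
It agrees with $U$ on $[0,t]\times D$. Put $w_t(y)=\langle\hat U^t,K^{t,y}\rangle_{\mathcal H}$. By It\^o's formula and Lemma \ref{eigen},
$$\|\hat U^t\|_{\mathcal H}^2-\int_0^t\!\int_DhU^2=\|g\|_{\mathcal H}^2+2\lambda\int_0^t\!\int_DU_s(y)w_s(y)W(dsdy).$$
The left side is nonnegative. The maximal inequality for nonnegative local martingales and the BDG inequality therefore give, for $0<q<2$ and $g\in\mathcal B_0$,
\begin{equation}\label{QV}
\E\Big(\int_0^\infty\!\!\int_DU^2w^2\Big)^{q/4}\le C.
\end{equation}

We claim that there is $\delta>0$, with $1/\delta$ an integer, such that for all $g\in\mathcal H$
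\begin{equation}\label{local}
\P\Big(\int_0^\delta\!\!\int_DU^2w^2\ge c|g|_\delta^4\Big)\ge c.
\end{equation}
By scaling assume $|g|_\delta=1$. Lemma \ref{kernel} gives $\langle K^{s,z},K^{t,y}\rangle_{\mathcal H}\asymp1$ for $s,t\le1$. So by \eqref{apriori}, for $t\le\delta$ the variable $w_t(y)$ has variance at least $c|g|_t^2$ and fourth central moment at most $C|g|_t^4$. Lemma \ref{PZ}(i) yields $\E(w_t(y)^2\wedge1)\ge c|g|_t^2$. Hence
$$\E\int_0^\delta\!\!\int_Dg^2(w^2\wedge1)\ge c\int_0^\delta|g|_t^2\,d(|g|_t^2)=c/2,$$
with $c$ independent of $\delta$. The random variable on the left is at most $1$, so it exceeds $c/4$ with probability at least $c/4$. Finally $U^2\ge g^2/2-(U-g)^2$ and $\E|U-g|_\delta^2\le C\delta^{1-2\beta b}$. Taking $\delta$ small proves \eqref{local}.

Now let $g\in\mathcal B_0$ and $x_j=|g^{j\delta}|_\delta$. Let $\Omega_j$ be the event that $\int_{j\delta}^{(j+1)\delta}\int_DU^2w^2\ge cx_j^4$. By \eqref{local}, $\P(\Omega_j\mid\cF_{j\delta})\ge c$. Put $S_n=\sum_{j\le n}x_j^4$ and $\tilde S_n=\sum_{j\le n}x_j^4\one_{\Omega_j}$. By concavity,
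$$\tilde S_n^{q/4}-\tilde S_{n-1}^{q/4}\ge\one_{\Omega_n}\big(S_n^{q/4}-S_{n-1}^{q/4}\big).$$
Since $S_n$ is $\cF_{n\delta}$-measurable, \eqref{QV} gives $\E S_\infty^{q/4}\le C\E\tilde S_\infty^{q/4}\le C$. By \eqref{apriori} and H\"older's inequality,
$$\sum_{j<N}\E Y_j^q\le C\sum_{j<N/\delta}\E x_j^q\le CN^{1-q/4}.$$
If $\beta>3/4$, then $1-q/4<\beta q-1$ for $q$ close to $2$. Proposition \ref{finite} now shows that $\lambda_2<\lambda_c$.
\end{proof}

\begin{proof}[{\bf PROOF OF THEOREM \ref{compare}(ii)}]
The case $\beta\le1/2$ is part of Theorem \ref{main}. Fix $\beta_1\in(1/2,5/8)$ with $\beta_1d<\a$, and choose $r$ for $\beta_1$. Up to \eqref{fourth}, all constants are uniform in $\beta\in(1/2,\beta_1]$.

By Lemma \ref{eigen}, $\lambda^2K_t(x,y)^2h(x)h(y)^{-1}dtdx$ is the transition law from $y$ of a Markov renewal process. By Lemma \ref{kernel}, a step lasts longer than $t$ with probability $\asymp(1+t)^{-\eps}$, uniformly in $y$. The expected number of renewal epochs in $[0,t]$, counting $0$, is therefore $\asymp(1+t)^\eps$. For the upper bound, wait for the first step longer than $t$. For the lower bound, apply Markov's inequality to the steps truncated at $t\ge1$, whose means are at most $Ct^{1-\eps}$. Since $h\asymp1$, \eqref{apriori} shows that the measures $\Pi_y$ defined by $\Pi_y[0,t]=\lambda^2(1+\lambda^2\E|R^{0,y}|_t^2)$ satisfy
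\begin{equation}\label{renewal}
\Pi_y[0,t]\asymp\eps(1+t)^\eps.
\end{equation}
Integration by parts and scaling, respectively, give for $z\ge0$
\begin{align}
\int(1+z+s)^{-\eps-1/4}\,\Pi_y(ds)&\le C\eps(1+z)^{-1/4},\label{i1}\\
\int_0^\infty\omega(v)\omega(v+z)(1+v)^{-1/4}dv&\le C(1+z)^{-\eps-1/4}.\label{i2}
\end{align}

Fix $y_0\in D$ and take $g=K^{0,y_0}$, which is a multiple of an element of $\mathcal B$. Let $N_T=\lambda\int_0^T\int_DU\,dW$. We expand $\E N_T^4$ by the diagram formula for products of multiple Wiener integrals \cite[Chapter 7]{J}. The result is a sum of integrals over time-ordered sequences of points in $(0,T)\times D$. Each point has weight $\lambda^2$ and is labeled by a two-element subset of $\{1,2,3,4\}$. For each $i$, the points whose labels contain $i$ form a chain starting at $(0,y_0)$, with a factor $K$ for each link.

Group the points into maximal runs with equal labels. With $n$ runs there are at most $6^n$ choices of labels. Let $v_j$ be the time gap before run $j$, and let $s_j$ be the duration of that run. Given its first position $y$, integration over the other points of run $j$ produces the weight $\Pi_y(ds_j)$.

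Two links enter the first point of run $j$. Both span a time at least $v_j$. Consecutive runs have different labels, so one of the two links spans a time at least $v_j+s_{j-1}+v_{j-1}$, where $s_0=v_0=0$. By the Cauchy--Schwarz inequality and \eqref{Kup}, the integral in $y$ of the product of these two kernels is at most
$$C\omega(v_j)\,\omega(v_j+s_{j-1}+v_{j-1}).$$

We integrate from the last run backward. By \eqref{renewal} and $v_n\le T$, the last run weighs at most $C\eps(1+T)^{\eps+1/4}(1+v_n)^{-1/4}$. Applying \eqref{i2} and \eqref{i1} in turn, we obtain
\begin{equation}\label{fourth}
\E N_T^4\le(1+T)^{\eps+1/4}\sum_{n\ge1}(C\eps)^n.
\end{equation}
Choose $\beta_0\in(1/2,\beta_1]$ so that the series converges for $\beta\le\beta_0$, and fix such a $\beta$. For large $T$, the BDG inequality gives $\|Z_T\|_4\le CT^{1/8}$, and \eqref{renewal} gives $\|Z_T\|_2\ge cT^{\eps/2}$. Let $\theta=(\beta-\frac12)/(\beta-\frac14)$, so that $\theta\le2\eps$. By H\"older's inequality,
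$$cT^{\eps/2}\le\|Z_T\|_{1/\beta}^{1-\theta}\,\|Z_T\|_4^\theta\le CT^{\eps/4}\|Z_T\|_{1/\beta}^{1-\theta}.$$
Hence $A_\infty(1/\beta)=\infty$ at $\lambda=\lambda_2$. By \eqref{sub}, $\lambda_c=\lambda_2$.
\end{proof}

\end{document}
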